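\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide,natbib}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}%
\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A Planar Rancher with Positive Speed\\ and no Limiting Direction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\blfootnote{\emph{AMS subject classification.} 60K35 (Primary) 60G50,
60F15, 52A22 (Secondary).}
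\blfootnote{\emph{Keywords and phrases.} Rancher, convex hull, heavy
tails, graphical construction, ratchet.}

\begin{abstract}
\noindent The \emph{rancher} is a planar random walk which may not step
into the convex hull of its past. Angel, Benjamini and Vir\'ag asked
whether step lengths with a thick tail can give positive speed without
convergence of the direction. We show that this happens already for a
law with finite mean, arbitrarily close to that of unit steps. Almost
surely, the distance from the origin grows linearly and every direction
is a limit point. The proof treats the supporting lines of the hull as
ratchets driven by common noise. A step of length $x$ at distance $R$
turns the walk for good by an angle of order $\sqrt{x/R}$.
\end{abstract}

\section{Introduction}

A random walk whose steps have a finite, non-zero mean has both a speed
and a limiting direction. For a self-interacting walk with a rotation
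invariant rule, no direction is given in advance. If such a walk moves
ballistically, it must select a direction and then remember it.

A simple rule of this kind was introduced by \citet{ABV}. Their
\emph{rancher} takes unit steps in the plane, each uniform among the
directions which do not lead into the convex hull of the path so far.
They proved that the upper speed is positive and conjectured that the
direction converges. \citet{Zerner} proved that the lower speed is
positive, and \citet{CMW} obtained a speed and a direction for a variant
with finite memory. The last question in \citet{ABV} concerns longer
steps: is there a step distribution which gives positive speed but no
convergence of the direction?

In the present paper we answer this question affirmatively, with a law
of finite mean (Theorem~\ref{T}). Our starting point is the Brownian
ratchet of \citet{DP}, a particle reflected at a boundary which can only
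advance. That process is analysed by building it from free noise and
restarting it when particle and boundary meet. The hull of the rancher
is a whole family of such boundaries, one for each direction, and both
devices carry over.

Section~\ref{S:model} contains the model and the result, and
Section~\ref{S:disc} relates them to earlier work. The tools are
developed in Sections~\ref{S:graph}--\ref{S:long}; see
Remark~\ref{R:steps} for an overview. Theorem~\ref{T} is proved in
Section~\ref{S:proof}.

\section{Model and Results}\label{S:model}

Let $\mu$ be a probability law on $(0,\infty)$. The \emph{$\mu$-rancher}
$(X_n)_{n\ge0}$ starts in $X_0=0\in\R^2$. Given $X_0,\dots,X_n$, the next
step has a length with law $\mu$ and an independent direction. This
direction is uniform among those for which the step does not meet the
interior of $\conv\{X_0,\dots,X_n\}$. The original rancher is the case
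$\mu=\delta_1$.

\begin{theorem}[Speed without direction]\label{T}
There is $c>0$ with the following property. For every
$\delta\in(0,\frac12)$ there is a law $\mu$ on $[1,\infty)$, with
$\mu(\{1\})\ge1-\delta$ and mean at most $1+\delta$, such that almost
surely
\[
c\le\liminf_{n\to\infty}\frac{|X_n|}{n}\le
\limsup_{n\to\infty}\frac{|X_n|}{n}\le1+\delta
\]
and every point of the unit circle is a limit point of $X_n/|X_n|$.
\end{theorem}

\begin{remark}[The role of the mean]
If the mean is infinite, then $\limsup|X_n|/n=\infty$ by the
Borel--Cantelli lemma. So a finite mean is necessary for a finite speed.
In Theorem~\ref{T}, the $n$th step is $o(|X_n|)$, and no single late
step turns the walk noticeably. On the other hand, we shall see along the
way that the direction converges when $\mu$ has bounded support
(Proposition~\ref{P:bounded}).
\end{remark}

\begin{remark}[The mechanism]
Give a very large length $x$ the probability $q/x$. This adds $q$ to the
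mean. If the first step of length $x$ is made at distance $R$, the walk
continues along a hyperbola, and its direction changes by about
$\sqrt{x/R}$. Typically $R\approx x/q$. With probability about $2^iq$,
however, $R\approx2^ix$. Each such $i$ contributes about $q$ to the
variance of the angle, so the variance is much larger than $q$. Using
many lengths, we make the variances sum to infinity while the mean stays
finite.
\end{remark}

\begin{remark}[Main steps in the proof]\label{R:steps}
The difficulty is to show that the turns are symmetric and are not undone
later.

First (Section~\ref{S:graph}), we drive all walks by the same proposed
steps. This coupling preserves an order between hulls.

Second (Section~\ref{S:wedge}), we start the walk from an infinite wedge
and restart it at contacts with the edges. An induction on the opening
shows that it stays well inside the opposite wedge.

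Third (Section~\ref{S:stab}), we deduce that a long thin hull keeps its
direction for ever. The estimates depend on the step law only through a
bound on the steps.

Fourth (Section~\ref{S:long}), we find the scaling limit of the walk when
one very long step length is added. The limit is symmetric under
reflection and contains the hyperbola.
\end{remark}

\section{Earlier work and open problems}\label{S:disc}

\begin{remark}[Sources of the ideas]
The graphical construction and the restart at contact times are modelled
on Sections 4 and 6 of \citet{DP}. For the Brownian ratchet a contact is
a true regeneration. For the rancher it is not, since the rest of the
hull is remembered, and we replace equality in law by a one-sided
comparison.

The outward drift of the rancher was used by \citet{ABV} and
\citet{Zerner}, who also dealt with the times at which the hull is almost
flat near the walker. Replacing a distant point of the hull by a ray is
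an idea of \citet{CMW}. The distance to each supporting line follows the
recursion of \citet{Lindley}. Our coupling is an analogue of the basic
coupling for attractive particle systems \citep{Liggett}, and the order
it preserves is a single sign change condition, as in Sturm's theory.
\end{remark}

\begin{remark}[What is not proved]
We do not show that $|X_n|/n$ converges in Theorem~\ref{T}; positive
speed is meant as in \citet{Zerner}. The atoms of our law are not
explicit, and we do not find the exact tail condition under which the
direction converges. The order in Section~\ref{S:graph} is special to the
plane.
\end{remark}

\section{Graphical construction}\label{S:graph}

Write $e(\varphi)=(\cos\varphi,\sin\varphi)$ and
$n(\varphi)=e(\varphi+\pi/2)$. The step law has mean $m<\infty$. If its
support is bounded, $b$ denotes an upper bound. Constants $c,C$ are
positive, may change from line to line, and are absolute unless stated
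otherwise. Every statement has a mirror image, which we use freely.

\subsection{The construction}

\begin{definition}
A \emph{state} is a pair $(K,y)$, where $K\subset\R^2$ is closed and
convex and $y$ is a boundary point. Its \emph{chords} are the vectors
$y-z$ with $z\in K\setminus\{y\}$. The closure of the set of their
directions is an arc $[\beta,\alpha]$ of length at most $\pi$. The state
\emph{contains the ray $\varphi$} if $y-re(\varphi)\in K$ for all
$r\ge0$. The \emph{wedge} $[\beta,\alpha]$ is the state formed by the
rays $\varphi\in[\beta,\alpha]$.

Let $\Delta_1,\Delta_2,\dots$ be independent \emph{proposals} with length
law $\mu$ and independent uniform direction. From a state $(K_0,Y_0)$
define $(K_t,Y_t)$, with arc $[\beta_t,\alpha_t]$, as follows. If the
direction of $-\Delta_{t+1}$ lies in $(\beta_t,\alpha_t)$, the proposal is
rejected and the state does not change. Otherwise
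$Y_{t+1}=Y_t+\Delta_{t+1}$, and $K_{t+1}$ is the closed convex hull of
$K_t\cup\{Y_{t+1}\}$.
\end{definition}

Acceptance has probability at least $\frac12$ and does not depend on the
length. Hence, for $K_0=\{0\}$, the accepted steps form the
$\mu$-rancher. An arc shorter than $\pi$ almost surely stays so. The drift
is
\begin{equation}\label{drift}
\E[Y_{t+1}-Y_t\mid\mathcal F_t]
=\frac m{2\pi}\int_{\beta_t}^{\alpha_t}e(\varphi)\,d\varphi
=\frac m\pi\sin\Big(\frac{\alpha_t-\beta_t}2\Big)\,
e\Big(\frac{\alpha_t+\beta_t}2\Big).
\end{equation}
It has non-negative inner product with every chord. So for bounded steps
and $z\in K_0$, the process $|Y_t-z|^2$ is a submartingale whose
increments have conditional mean at least $\E|\Delta_1|^2/2$. The exit
time $\tau_D$ from the ball of radius $D$ around $Y_0$ therefore satisfies
\begin{equation}\label{exit}
\E[\tau_D]\le 2(D+b)^2/\E|\Delta_1|^2 .
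\end{equation}

\subsection{Comparison}

\begin{lemma}\label{L:order}
Let $Y'$ start from the wedge $[\beta',\alpha']$, and let
$\varphi\in[\beta',\alpha']$. If $\alpha'-\beta'=\pi$, assume that
$\varphi$ is not an endpoint. Let $Y$ start from a state which contains
the rays $\varphi$ and $\alpha'$ and has $\beta_0\ge\beta'$ and
$\alpha_0-\beta_0<\pi$. Use the same proposals for both walks. Then
$(Y_t-Y_t')\cdot n(\varphi)$ increases by $|\Delta\cdot n(\varphi)|$
whenever exactly one walk accepts the proposal $\Delta$, and is constant
otherwise.
\end{lemma}

\begin{proof}
Rotate so that $\varphi=0$. For the state of $Y$ put
\[
U(\lambda)=\sup_{z\in K}(z-y)\cdot(1,\lambda)\in[0,\infty],
\qquad\lambda\in\R,
\]
and define $V$ likewise for $Y'$. These are the gaps between the walker
and its ratchets. They are convex, and their zero sets $N_U,N_V$ are
non-empty closed intervals. Write $\Delta(\lambda)=\Delta\cdot(1,\lambda)$.
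All outer normals have non-negative first coordinate, because of the
ray. So, almost surely, $Y$ accepts $\Delta$ if and only if
$\Delta(\lambda)>0$ for some $\lambda\in N_U$. In that case $U$ becomes
$(U-\Delta)^+$. The same holds for $V$.

We claim that at all times there are $\lambda_1\in N_V$ and
$\lambda_2\in N_U$ with
\begin{equation}\label{order}
\lambda_1\le\lambda_2,\qquad U\ge V\text{ on }(-\infty,\lambda_1],\qquad
U\le V\text{ on }[\lambda_2,\infty).
\end{equation}
Initially $V=\infty$ outside $N_V$. By assumption, $U=\infty$ to the left
of $N_V$, and $N_U$ reaches at least as far to the right as $N_V$. Take
$\lambda_1=\lambda_2\in N_U\cap N_V$ if this set is non-empty. Otherwise
take $\lambda_1=\max N_V$ and any $\lambda_2\in N_U$.

Suppose that only $Y$ accepts. Then $\Delta\le0$ on $N_V$, and
$\Delta(\lambda)>0$ for some $\lambda\in N_U$. We have $\lambda>\lambda_1$,
since otherwise $V(\lambda)\le U(\lambda)=0$. So $\Delta$ has positive
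slope, that is, $\Delta\cdot n(0)>0$. The function $U$ does not decrease
on $(-\infty,\lambda_1]$ and does not increase on
$[\lambda\vee\lambda_2,\infty)$. Thus \eqref{order} persists with
$\lambda_1$ and $\lambda\vee\lambda_2$. If only $Y'$ accepts, the
symmetric argument gives \eqref{order} and $\Delta\cdot n(0)<0$.

Suppose that both accept. Pointwise inequalities between $U$ and $V$ are
then preserved. By symmetry, let $\Delta$ have positive slope. Move
$\lambda_2$ to the right within $N_U$ until $\Delta(\lambda_2)>0$. If
$\Delta(\lambda_1)\ge0$, keep $\lambda_1$. Otherwise replace it by the
zero of $\Delta$. This zero lies in $N_V$ and to the left of $\lambda_2$,
and $V=0\le U$ between $\lambda_1$ and it. So \eqref{order} persists.
\end{proof}

\section{The walk in a wedge}\label{S:wedge}

In this section the step law is bounded by $b$ and otherwise arbitrary.

\begin{proposition}\label{P:wedge}
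There is a function $g$ with $0\le g(s)\le2s/3$ such that, for
$0<s\le\pi/2$, the walk started at $0$ from the wedge $[-s,s]$ satisfies
\[
\Pr\Big(\inf_tY_t\cdot n(-g(s))<-\xi\,b\,(2/s)^C\Big)\le2e^{-\xi},
\qquad\xi\ge0 .
\]
\end{proposition}

\begin{proof}
Let $s_0=2\pi/5$. Put $g(s)=\arctan(\frac13\tan s)$ for $s\le s_0$, and
$g(s)=g(s_0)$ for $s\ge s_0$. The function $g$ is convex on $[0,s_0]$ and
$\pi/4<g(s_0)<4\pi/15$, so $g(s)\le2s/3$. Call $F\ge b$ a \emph{scale for
$s$} if the assertion holds with $F$ in place of $b(2/s)^C$.

For $s\ge s_0$, the drift \eqref{drift} has length at least $cm$ and
direction within $\pi/10$ of $0$. So $Y_t\cdot n(-g(s))$ has drift at
least $cm$. Its increments are bounded by $b$ and have second moment at
most $bm$. Hence $\exp(-Y_t\cdot n(-g(s))/(Cb))$ is a supermartingale, and
$Cb$ is a scale.

It remains to find absolute constants $\kappa,C$ such that, if $F$ is a
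scale for $s\le s_0$ and $(1-\kappa)s\le s'\le s$, then $CF$ is a scale
for $s'$. Start $Y$ from the wedge $[-s',s']$ and put
\[
p_t=Y_t\cdot n(-s'),\qquad r_t=-Y_t\cdot n(s').
\]
A time at which $p$ attains its running maximum is an \emph{upper
contact}; there $\beta_t=-s'$. \emph{Lower contacts} are defined by $r$.
For $0\le\varphi<s'$, the quantity $Y_t\cdot n(-\varphi)$ is a positive
multiple of $\rho p_t-r_t$, where
$\rho=(\tan s'+\tan\varphi)/(\tan s'-\tan\varphi)$. The value
$\varphi=g(s')$ gives $\rho=2$. So we have to bound $\sup_t(r_t-2p_t)$.

\emph{Step 1: a cruder bound.} At an upper contact $\sigma$, compare $Y$
with a walk started from the wedge $[s'-2s,s']$, whose half-opening is
$s$. Apply Lemma~\ref{L:order} with the ray $-\varphi$, where
$\varphi=s-s'+g(s)$. If $\kappa$ is small, the corresponding $\rho$ lies
in $[2,\frac52]$. With $F_1=CF$ we get
\begin{equation}\label{crude}
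\Pr\Big(\sup_{t\ge\sigma}\big[(r_t-r_\sigma)-\rho(p_t-p_\sigma)\big]
>\xi F_1\Bigm|\mathcal F_\sigma\Big)\le2e^{-\xi}.
\end{equation}
At lower contacts the same holds with $p$ and $r$ exchanged. Time $0$ is a
contact of both kinds, and $Y$ leaves every ball. Hence $p$ and $r$ are
both unbounded above.

\emph{Step 2: a gain from symmetry.} Let $h=kF_1$ for a large integer $k$.
Let $\sigma$ and $\sigma'$ be the first times at which $p\ge h$ and
$r\ge h$, respectively. The variables
\[
A=\max_{t\le\sigma}r_t-h,\qquad A'=\max_{t\le\sigma'}p_t-h
\]
have the same law. The first passage times of $p$ and $r$ over
$0,F_1,\dots,kF_1$ are contacts. Let $Z$ be the largest of the $2k+2$
associated suprema in \eqref{crude} and its mirror image. Then
$\E Z\le CF_1\log k$.

Suppose that $\sigma\le\sigma'$, so that $-h\le A\le b$. Consider the
first passage of $r$ over the highest of these levels not exceeding
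$h+A$. It takes place by time $\sigma$. Until then $p\le h+b$. From then
until $\sigma'$, the process $r$ rises by at most $-A+F_1+b$. Therefore
$A'\le-\rho A+CF_1+Z$, and
\[
A+A'\le(\rho-1)h+CF_1+Z .
\]
The same bound holds if $\sigma'\le\sigma$. Taking expectations gives
$\E A\le\frac34h+CF_1\log k$. We fix an absolute $k$ for which
$\E A\le\frac78h$. By \eqref{crude}, $|A|/h$ has an exponential tail with
absolute constants. So there is an absolute $\lambda>0$ with
$\E e^{\lambda(A-h)/h}\le e^{-c}$.

\emph{Step 3: restarting.} Cut time into blocks, each ending when $p$ has
first risen by at least $h$. Every block starts at an upper contact.
Compare it with a fresh walk from the wedge $[-s',s']$, using
Lemma~\ref{L:order} with the rays $-s'$ and $s'$. The increments of $p$
are at least, and those of $r$ at most, those of the fresh walk. So,
given the past, the increment of $r-2p$ over a block is stochastically at
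most $A-h$. By \eqref{crude} and $\rho\ge2$, the largest rise of $r-2p$
within a block has an exponential tail on the scale $h$. Decreasing
$\lambda$ if necessary and summing over blocks, we find
\[
\Pr\Big(\sup_t(r_t-2p_t)>\xi h\Big)\le
C\sum_{j\ge0}e^{-cj}e^{-\lambda\xi}.
\]
Thus $CF$ is a scale for $s'$.
\end{proof}

\begin{corollary}\label{C:local}
Let $K_0$ be compact, $\theta<\varphi\le\theta+\pi$ and
$\alpha_0\le\varphi$. Put $w=\varphi-\theta$ and
$\psi=\theta+w/2+g(w/2)$, so that $\psi-\theta\in[w/2,5w/6]$. With
probability at least $1-2e^{-\xi}$,
\[
(Y_t-Y_0)\cdot n(\psi)\le\xi\,b\,(4/w)^C
\]
for all $t$ such that $[\theta,\psi]\subset[\beta_r,\alpha_r]$ for all
$r\le t$.
\end{corollary}

\begin{proof}
Add the rays in $[\theta,\psi]$ to the initial state. This does not affect
the walk while the stated inclusion holds. Compare with the wedge
$[\theta,\varphi]$, using the mirror images of Lemma~\ref{L:order} and
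Proposition~\ref{P:wedge}.
\end{proof}

\section{Stability of the direction}\label{S:stab}

From now on hulls are compact, unless wedges are mentioned. Up to
Lemma~\ref{L:speed}, steps are bounded by $b$. Fix a point $O\in K_0$, and
let $\vartheta_t$ be the direction of $Y_t-O$, chosen continuously along
the polygonal path. Directions of chords are taken within $\pi$ of
$\vartheta_t$. The direction of the chord from a fixed point then varies
continuously along each step. Put
\[
\Lambda_t(\varphi)=\sup\{\text{lengths of chords at time $t$ with
direction}>\varphi\},\qquad\sup\emptyset=0 .
\]

\subsection{Barriers for the chords}

\begin{lemma}\label{L:barrier}
Let $0<s\le\frac12$, $H,D\ge b$, $\xi\ge1$ and $Q=\exp(C\log^2(2/s))$.
Suppose that $\vartheta_0\le\theta$ and $\Lambda_0(\theta+s)\le H$. Let
$\tau$ be the first time at which $\vartheta_t>\theta$ or $|Y_t-Y_0|>D$.
Let $\tau'$ be the first time at which $|Y_t-Y_0|\ge Q(H+\xi b)$. Outside
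an event of probability $Cs^{-1}(D/b)^4e^{-\xi}$:
\begin{enumerate}
\item[(i)] $\Lambda_t(\theta+2s)\le Q(H+\xi b)$ for $t<\tau$;
\item[(ii)] $\Lambda_t(\theta+4s)\le Q\xi b$ for $\tau'\le t<\tau$, and
every subinterval of $[\tau',\tau)$ on which the path has diameter at
least $Q\xi b$ contains a time with $\alpha_t\le\theta+5s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Mark time $0$, and then each first time at which the walk is at distance
at least $b$ from its position at the previous mark. The expected number
of marks before $\tau$ is at most $C(D/b)^4$. To see this, cover the ball
by $C(D/b)^2$ cells of diameter $b/4$, and let $z$ be the first marked
position in a cell. From then on $|Y_t-z|^2$ is a submartingale, bounded
by $CD^2$ up to the first mark at or after $\tau$. It gains at least
$b^2/2$ between any mark in this cell and the next mark.

Let $2s\le w\le\pi$ and $\varphi=\theta+w$. Suppose that
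$\Lambda_t(\varphi)\le H_1$ for all $t<\tau$, where $H_1\ge H$. Put
$\varphi^+=(\varphi+s/50)\wedge(\theta+\pi)$. We prove two claims.

\emph{(a) Every subinterval of $[0,\tau)$ on which the path has diameter
at least $CH_1/s$ contains a time with $\alpha_t\le\varphi^+$.}

This is trivial if $\varphi^+=\theta+\pi$. Otherwise suppose that
$\alpha_t>\varphi^+$ throughout. Then all chords longer than $H_1$ have
directions in $(\varphi^+-\pi,\varphi]$. Their component along
$\nu=n(\varphi+s/100)$ is at most $-cs$ times their length. So $Y\cdot\nu$
falls more than $H_1$ below its value at the start of the interval. At
that start, no point of the hull was more than $H_1$ below the walker in
direction $\nu$. Hence, when the fall first exceeds $H_1$, the walker
minimises $z\cdot\nu$ over the hull. This contradicts
$\alpha_t>\varphi^+$.

\emph{(b) Outside an event of probability $C(D/b)^4e^{-\xi}$, we have
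$\Lambda_t(\theta+0.95w)\le(2/s)^C(H_1+\xi b)$ for all $t<\tau$.}

Apply Corollary~\ref{C:local} to $[\theta,\varphi^+]$ at the first time
with $\alpha\le\varphi^+$ from each mark on. Its angle $\psi$ lies in
$[\theta+w/2,\theta+0.85w]$. We discard the event that one of these
applications fails. Put $\varphi'=\theta+0.9w\ge\theta+s$. Let $z$ be a
point of $K_0$ or of the path, and suppose that $Y_t-z$ has direction
$>\varphi'$. Let $t_1$ be the start of the maximal interval $[t_1,t]$ on
which this holds. Then $(Y_{t_1}-z)\cdot n(\varphi')\le H$. For $t_1=0$
this is the hypothesis. Otherwise the chord was created, or crossed the
direction $\varphi'$, during the last step.

Let $\sigma$ be the first time with $\alpha\le\varphi^+$ from the next
mark on. By (a), $|Y_{\sigma\wedge t}-Y_{t_1}|\le CH_1/s$. If $\sigma<t$,
then $\beta\le\theta$ and $\alpha>\varphi'>\psi$ on $[\sigma,t]$. So the
chord $u=Y_t-Y_\sigma$ satisfies $u\cdot n(\psi)\le\xi b(2/s)^C$. Its
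direction lies in $(\varphi'-\pi,\theta+\pi]$. If this direction is at
most $\varphi'$, then $u\cdot n(\varphi')\le0$. If not, then
$u\cdot n(\psi)\ge cs|u|$. In all cases
\[
(Y_t-z)\cdot n(\varphi')\le(2/s)^C(H_1+\xi b).
\]
When $\alpha_t>\varphi'$, chords with direction at most $\varphi'$ have
non-positive component along $n(\varphi')$. So the bound extends by
convexity to all $z\in K_t$. A chord with direction in
$(\theta+0.95w,\theta+\pi]$ has component at least $cs$ times its length.
This proves (b).

Since $\Lambda_t(\theta+\pi)=0$ for $t<\tau$, we can start with $w=\pi$.
After at most $C\log(2/s)$ applications of (b) we obtain (i). By (a),
either $\tau\le\tau'$ or there is a time before $\tau'$ with
$\alpha\le\theta+3s$, once the constant in $Q$ is enlarged. Apply (i) and
(a) from the first such time, with $\theta+2s$ in place of $\theta$ and
$H=b$. This gives (ii).
\end{proof}

\begin{proposition}\label{P:stab}
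For $0<\varepsilon<1/100$ there is $M=M(\varepsilon)$ with the following
property. Let $H\ge b$ and $R=|Y_0-O|\ge MH$. Suppose that all chords
longer than $H$ have directions in an arc $I$ with
$|I|\le\pi-10\varepsilon$. Then, with probability at least $1-M(b/R)^2$,
for all $t$ we have $|Y_t-O|\ge\varepsilon R/2$, and all chords longer
than $H^{1/4}|Y_t-O|^{3/4}$ have directions within $\varepsilon$ of $I$.
In particular, $\vartheta_t$ stays within $\varepsilon$ of $I$.
\end{proposition}

\begin{proof}
Put $\sigma_0=0$ and $R_k=|Y_{\sigma_k}-O|$. Let $\sigma_{k+1}$ be the
first time after $\sigma_k$ at which the walk has moved a distance
$R_k/20$. Let $s_k=\varepsilon/(20(k+1)^2)$ and $I_0=I$, and obtain
$I_{k+1}$ by adding $5s_k$ at both ends of $I_k$. All $I_k$ lie within
$\varepsilon$ of $I$. We show inductively that, at time $\sigma_k$, chords
longer than $H_k=H^{1/3}R_k^{2/3}$ have directions in $I_k$.

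As long as this holds, the component of $Y_{\sigma_k}-O$ along the
bisector of $I$ lies in $[\varepsilon R_k,R_k]$. It gains at least
$\varepsilon R_k/20$ in each stage. Hence
\begin{equation}\label{growth}
R_k\ge\varepsilon R\,(1+\varepsilon/20)^k .
\end{equation}
Apply Lemma~\ref{L:barrier} at $\sigma_k$ with $s=s_k$,
$\theta=\max I_k+s_k$, $D=R_k/10$ and $\xi=(R_k/b)^{1/2}$, and apply its
mirror image at the other end. For large $M$, \eqref{growth} gives
\[
Q\xi b\le H_{k+1},\qquad
Q(H_k+\xi b)\le\min\{s_kR_k/100,\ H^{1/4}(R_k/2)^{3/4}\}.
\]

We check that $\vartheta$ does not pass $\theta$ before the walk leaves
the ball of radius $D$. If it did so at time $t+1$, then
$\vartheta_t\ge\theta-2b/R_k\ge\vartheta_{\sigma_k}+0.9s_k$. The chord
$Y_t-Y_{\sigma_k}$ would have length at most $R_k/10$ and component at
least $0.8s_kR_k$ along $n(\vartheta_t)$. Its direction would be at least
$\vartheta_t+8s_k>\theta+2s_k$, contrary to (i).

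Now (i) gives the assertion on $[\sigma_k,\sigma_{k+1}]$, and (ii) gives
the induction step. By \eqref{growth}, the failure probabilities sum to at
most $M(b/R)^2$.
\end{proof}

\subsection{Thin hulls}

A \emph{corner} is a compact state with more than one point whose arc is
shorter than $\pi$. States are said to converge if the hulls converge in
the Hausdorff metric and the positions converge.

\begin{lemma}\label{L:hull}
For each $N$, let the steps be bounded by $b=o(N)$. Suppose that the
initial states, divided by $N$, converge to a corner. Fix $D>0$. Until the
walk has moved a distance $DN$, the Hausdorff distance between $K_t$ and
$\conv(K_0\cup\{Y_t\})$ is $o(N)$, uniformly in $t$, in probability.
\end{lemma}

\begin{proof}
Choose $O$ at distance of order $N$, and fix a small $\varepsilon$. By
Proposition~\ref{P:stab} there is $h=o(N)$, $h\ge b$, such that, with
probability tending to one, all chords longer than $h$ stay in a fixed arc
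shorter than $\pi$ during the period considered. Mark time $0$ and each
first time at which the walk has moved a further distance $2h$. There are
$O(N/h)$ marks.

At each mark $\sigma$, let $I_\sigma$ be the smallest arc containing the
directions of all chords longer than $\sqrt{hN}$. Apply
Proposition~\ref{P:stab} to $I_\sigma$. Each application fails with
probability $O(b^2/N^2)$, so with probability tending to one none fails.

Let $u$ be a unit vector whose maximum over $K_t$ is attained at a point
$Y_r$ of the path, and let $\sigma$ be the last mark up to time $r$. All
chords at time $\sigma$ have $u$-component at least $-2h$. Hence
$u\cdot e(\varphi)\ge-o(1)$ for $\varphi\in I_\sigma$. The chord
$Y_t-Y_r$ has length $o(N)$ or direction within $\varepsilon$ of
$I_\sigma$. So $u\cdot(Y_t-Y_r)\ge-C\varepsilon DN-o(N)$. Since
$\varepsilon$ is arbitrary, the two support functions differ by $o(N)$.
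\end{proof}

\begin{corollary}\label{C:settle}
In Proposition~\ref{P:stab}, assume also that $|I|\le1$ and
$\diam K_0\le2R$. For every $\eta>0$ there is $M'=M'(\varepsilon,\eta)$
such that, with probability at least $1-M(b/R)^2-\eta$, the angle
$\vartheta$ varies by at most $\eta$ after $|Y_t-O|$ first exceeds $M'R$.
\end{corollary}

\begin{proof}
Stop when $|Y_t-O|$ first exceeds $N=M_1R$, and divide the state by $N$.
On the event of Proposition~\ref{P:stab}, every limit of such states as
$M_1\to\infty$ is a corner of diameter at most $2$, whatever the step
laws. Fix a large $M_2$ and run the walk on to distance $M_2N$. By
Lemma~\ref{L:hull} and compactness, if $M_1$ is large, then with
probability at least $1-\eta/2$ all chords longer than $N$ lie in an arc
of length $C/M_2$. Apply Proposition~\ref{P:stab} once more, with $H=N$
and $\varepsilon\le\eta/4$.
\end{proof}

\begin{proposition}\label{P:bounded}
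For a bounded step law and any compact initial state, almost surely
$|Y_t|\to\infty$, the angle $\vartheta_t$ converges to a limit $\Theta$,
and $K_t/|Y_t|$ converges to the segment $[0,e(\Theta)]$.
\end{proposition}

\begin{proof}
By \eqref{exit}, $\diam K_t\to\infty$. Fix a small $\eta>0$. We claim
that, from any state of sufficiently large diameter $N$, the walk reaches
with probability at least $1-\eta$ a state to which
Proposition~\ref{P:stab} applies with $\varepsilon=\eta$, $|I|\le\eta$ and
$R\ge N$. By compactness we may assume that the states, divided by $N$,
converge to some $(K,y)$. If this is a corner, the claim follows from
Lemma~\ref{L:hull}, as in the previous proof.

Otherwise, along a subsequence, there is an outer normal $\nu$ of $K$ at
$y$ with the following property. For a period of length proportional to
$N$, the chords of length of order $N$ span an arc whose ends are within
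$1/10$ of those of the half circle centred at $\nu$. During this period
the drift \eqref{drift} has length at least $cm$ and direction within
$1/5$ of $\nu$. The martingale part of the walk is $o(N)$. At the end of
the period, every limit of the rescaled state is therefore a corner, and
we are in the first case.

By Proposition~\ref{P:stab}, with probability at least $1-2\eta$ the walk
eventually stays at distance at least $\eta N/2$ from $O$, and all chords
longer than $\eta|Y_t-O|$ eventually lie in a fixed arc of length
$3\eta$. Let $N\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{Speed}

Call a law \emph{admissible} if it lives on $[1,\infty)$, gives mass at
least $\frac12$ to $1$, and has mean at most $2$. It need not be bounded.
Put $\eta_0=10^{-4}$.

\begin{lemma}\label{L:speed}
For an admissible law, almost surely the following holds for all large
$t$. If $\vartheta$ varies by at most $\eta_0$ on $[t,2t]$ and
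$|Y-O|\ge1/\eta_0$ there, then $|Y_{2t}-O|\ge|Y_t-O|+ct$.
\end{lemma}

\begin{proof}
Using one of finitely many rotations, we may assume
$|\vartheta|\le2\eta_0$ on $[t,2t]$. Let $\varphi=\pi-1/200$. Let $G^+_r$
be the largest value of $(Y_r-z)\cdot n(\varphi)$ over chords with
direction $>\varphi$, or $0$ if there is none. Let $G^-_r$ be its mirror
image and $G=G^++G^-$. At most one of the two terms is positive, and
$G_t\le\diam K_t/150\le t/50$ for large $t$.

An accepted step $\Delta$ turns $G^+$ into at most
$(G^++\Delta\cdot n(\varphi))^+$, because a chord which crosses the
direction $\varphi$ has component $0$ at the crossing. Suppose that
$G^+>0$. Then accepted directions lie in $[\varphi-\pi,\pi+2\eta_0]$. So
$G^-$ stays $0$ and $\Delta\cdot n(\varphi)\le|\Delta|/150$. Unit proposals
with direction in $[\pi/4,3\pi/4]$ have probability at least $1/8$, are
accepted, and have $\Delta\cdot n(\varphi)\le-1/2$. Thus the increment of
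$G$ has mean at most $-1/25$ if $G\ge1/2$, and at most $2$ in any case.

We use the strong law for martingale differences dominated by constant
multiples of $1+|\Delta_r|$. If $n_0$ is the number of $r\in[t,2t)$ with
$G_r<1/2$, it gives
\[
0\le G_{2t}\le t/50-(t-n_0)/25+2n_0+o(t).
\]
Hence $n_0\ge t/110$ for large $t$.

By \eqref{drift}, $|Y_r-O|$ has drift at least
$\frac m{2\pi}(\sin(\alpha_r-\vartheta_r)+\sin(\vartheta_r-\beta_r))\ge0$.
This is at least $c$ if $\alpha_r$ or $-\beta_r$ lies in
$[\pi/4,\varphi]$. If $G_r<1/2$, then either this is the case at time $r$,
or it is the case at time $r+1$ with probability at least $1/16$. Indeed,
if $G_r^+>0$ or $G_r=0$, use a unit step with direction in
$[\pi/4,\pi/2]$; if $G_r^->0$, use its mirror image. The same strong law
completes the proof.
\end{proof}

\section{Adding one long step length}\label{S:long}

Fix a bounded admissible law $\mu$. In the first subsection, constants
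may depend on $\mu$.

\subsection{The motion between long steps}

For an arc $J$ shorter than $\pi$, possibly a single point, start the walk
from the wedge $J$ and put
\[
\kappa_J^L(\chi)=\frac1L\sum_{t<L}
\Pr(\text{direction $\chi$ is allowed at time $t$}).
\]

\begin{lemma}\label{L:accept}
Let $J=[B,A]$ and $|J|+\eta<\pi$. Start from a state which contains the
rays in $J$ and has an arc shorter than $\pi$. Suppose that, with
probability $1-o(1)$ as $L\to\infty$, each of $\alpha_t\le A+\eta$ and
$\beta_t\ge B-\eta$ holds for some $t\le\sqrt L$. Then
$L^{-1}\sum_{t<L}\Pr(\chi\text{ is allowed at time }t)$ differs from
$\kappa_J^L(\chi)$ by at most $C\sqrt\eta+o(1)$ in $L^1(d\chi)$.
\end{lemma}

\begin{proof}
Let the bisector of $J$ be $0$. At the first of the respective times,
start $Y^+$ from the wedge $[B,A+\eta]$ and $Y^-$ from the wedge
$[B-\eta,A]$. By Lemma~\ref{L:order}, the second coordinates of $Y^+-Y$
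and $Y-Y^-$ are non-decreasing. Each of $Y^\pm$ is symmetric in law about
its own bisector, so its second coordinate has mean $O(\eta L)$ after $L$
steps. Therefore the sum of $|\Delta\cdot n(0)|$, over the proposals
treated differently by $Y$ and $Y^+$, has mean at most $C\eta L+o(L)$.

If at some time the directions treated differently have measure $a$, that
time contributes at least $ca^2$ to this mean. So the average of $a$ is at
most $C\sqrt\eta+o(1)$. The same argument compares $Y^+$ with the walk
from the wedge $J$.
\end{proof}

Applied to the wedge $[B-\eta,A+\eta]$, the lemma shows that $\kappa_J^L$
is asymptotically equicontinuous in $|J|$. So we can fix a sequence
$N\to\infty$ along which, with $L=\lfloor N^{1/4}\rfloor$, the functions
$\kappa_J^L$ converge weakly to limits $\kappa_J$ for all $J$. The map
$J\mapsto\kappa_J$ is weakly continuous and commutes with rotations and
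reflections. Hence
\[
V(J)=\frac m{2\pi}\int\kappa_J(\chi)e(\chi)\,d\chi
\]
is continuous and parallel to the bisector of $J$. By \eqref{drift}, its
component along the bisector is at least $\frac m\pi\sin(|J|/2)$.

\begin{proposition}\label{P:flow}
The following limits hold in probability along this sequence.
\begin{enumerate}
\item[(a)] Suppose that the initial states, divided by $N$, converge to
$(K,y)$, where $K$ is a polygon with interior and $y$ is a vertex. Then
the rescaled state at time $Nt$ converges to
$(\conv(K\cup\{\gamma(t)\}),\gamma(t))$. If $J(t)$ is the arc of this
state, $\gamma$ is the unique solution of $\gamma'=V(J(t))$ from $y$ with
values in $y$ plus the cone spanned by $J(0)$. The indicator that $\chi$
is allowed at time $\lfloor Nt\rfloor$ converges weakly in $(t,\chi)$ to
$\kappa_{J(t)}(\chi)$.
\item[(b)] From a fixed compact state, the same holds with
$J(t)=\{\Theta\}$ and $\gamma(t)=vt\,e(\Theta)$. The number $v$ does not
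depend on the state, and $c\le v\le2$ with an absolute constant $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a period of length proportional to $N$ and an arc $J=[B,A]$.
Suppose that, with probability tending to one, throughout the period:
\begin{itemize}
\item there are chords of length of order $N$ within $\eta$ of $A$ and of
$B$;
\item any $\sqrt L$ consecutive times include one with
$\alpha\le A+6\eta$ and one with $\beta\ge B-6\eta$.
\end{itemize}
Cut the period into windows of $L$ steps. At the start of a window, add to
the state the rays between the two long chords. These chords turn by
$O(L/N)$ during the window. So the added rays change the fate of some
proposal with probability $O(L^2/N)\to0$. By Lemma~\ref{L:accept} and the
law of large numbers for martingales, the acceptance frequencies over the
period are weakly close to $\kappa_J$. The average velocity is then close
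to $V(J)$. The errors vanish as $N\to\infty$ and then $\eta\to0$.

The second condition follows from Lemma~\ref{L:barrier}(ii), with
$s=\eta$, $\theta=A+\eta$ and $\xi=\log^2N$, whenever $H=o(N)$, the angle
$\vartheta$ stays within $\eta$ of $J$, and the time $\tau'$ has passed.
Indeed, by \eqref{exit} and the Markov property, with probability tending
to one all stretches of $\sqrt L$ steps in the period have diameter at
least $Q\xi b$.

(a) The rescaled paths are tight, with Lipschitz limits $\gamma$. By
Proposition~\ref{P:stab} and Lemma~\ref{L:hull}, $\gamma$ stays in the
stated cone and the limiting state has the stated form. Fix $t_0$ and take
$J=J(t_0)$. Both conditions hold on a short period starting at
$Nt_0+o(N)$. Here $\tau'$ is passed in time $o(N)$, because the drift
along the bisector is bounded below. So $\gamma'=V(J(t))$ for almost every
$t$, and the frequencies are as claimed.

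In the cone, the arc $J(t)$ is determined by the vertices of $K$ other
than $y$. Its bisector is a locally Lipschitz function of $\gamma(t)$, and
the speed is a positive continuous function of $\gamma(t)$. This gives
uniqueness.

(b) Take $J=\{\vartheta_{\lfloor\varepsilon N\rfloor}\}$. By
Proposition~\ref{P:bounded} and Lemma~\ref{L:speed}, the two conditions
hold from time $2\varepsilon N$ on. Let $\varepsilon\to0$. Then
$v=|V(\{0\})|\le m$, and $v\ge c$ by Lemma~\ref{L:speed}.
\end{proof}

\subsection{The turn caused by the long steps}

Let $\mu^x=(1-q/x)\mu+(q/x)\delta_x$. Couple the $\mu^x$-walk $Y^x$ to the
$\mu$-walk by giving each proposal the length $x$ with probability $q/x$.
Let $T$ be the time of the first such \emph{long} proposal. Let $\Theta^x$
and $\Theta$ be the two limiting angles, as real numbers. Put
$f(u)=(-1)\vee u\wedge1$.

\begin{proposition}\label{P:turn}
There are absolute constants $c,C$ and $q(k)>0$, $k\ge1$, with the
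following property. Let $q\le q(k)$, and let $x\to\infty$ along the
sequence fixed above. For every compact initial state,
\begin{align}
\limsup\Pr\big(|\vartheta^x_t-\Theta|>\eta_0/8\text{ or }
|Y_t^x-O|<1/\eta_0\text{ for some }t\ge T\big)&\le Cq,\label{t1}\\
\limsup|\E f(\Theta^x-\Theta)|&\le Cq,\label{t2}\\
\liminf\E f(\Theta^x-\Theta)^2&\ge ckq.\label{t3}
\end{align}
\end{proposition}

\begin{proof}
Divide space and time by $x$, and rotate by $-\Theta$. The long proposals
converge to a Poisson process of rate $q$ with uniform directions,
independent of the other proposals. Use Proposition~\ref{P:flow}(b) until
the first of them is accepted. An accepted long step almost surely leads
outside the limiting hull and creates a vertex of a polygon with interior.
So Proposition~\ref{P:flow}(a) applies after each one.

On bounded time intervals, the rescaled walk therefore converges in law to
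the following process. It starts along the positive axis and moves with
velocity $V(J(t))$. It makes a unit jump in direction $\chi$ at rate
$q\,\kappa_{J(t)}(\chi)\,d\chi/2\pi$. The law of this process is invariant
under reflection in the axis.

\emph{Proof of \eqref{t1}.} At time $T$, the hull is within $x+o(x)$ of a
segment in direction $\Theta$. With $R=|Y^x_T-O|$, the ratio $R/x$ is
within $1+o(1)$ of $vT/x$, and $T/x$ is asymptotically exponential with
rate $q$. Apply Proposition~\ref{P:stab} at time $T$, with
$\varepsilon=\eta_0/100$, $|I|=\varepsilon$, $b=x$ and $H=Cx$. As $v\ge c$,
both $\Pr(R<MH)$ and $\E[(x/R)^2;R\ge MH]$ are at most $Cq+o(1)$. This
gives \eqref{t1}.

\emph{Proof of \eqref{t2}.} Apply Corollary~\ref{C:settle} at time $T$
with $\eta=q$. The variables $R/x$ are tight, and the second moment of
$\mu^x$ is at least $qx$. By \eqref{exit}, there is $t_*$, independent of
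$x$, such that the distance $M'R$ is exceeded by time $t_*x$ with
probability at least $1-q$. Hence
\[
\E\big|f(\Theta^x-\Theta)-f(\vartheta^x_{\lfloor t_*x\rfloor}-\Theta)\big|
\le Cq+o(1).
\]
By the symmetry of the limit process,
$\E f(\vartheta^x_{\lfloor t_*x\rfloor}-\Theta)\to0$.

\emph{Proof of \eqref{t3}.} Let $1\le i\le k$. In the limit process, let
$E_i$ be the event that the first long proposal is made at a point
$P=(a,0)$ with $2^i\le a<2^{i+1}$, has direction $\chi$ with
$\pi/3\le|\chi|\le2\pi/3$, and is accepted. Of two opposite directions, at
least one is always allowed. As $c\le v\le2$, we get $\Pr(E_i)\ge c2^iq$
if $q(k)$ is small.

Until the next long proposal, the hull is the triangle $0,P,\gamma(t)$.
The motion is along the bisector of $\gamma$ and $\gamma-P$, so
$|\gamma|-|\gamma-P|$ is constant. Just after the jump it is at most
\[
a+\cos\chi+\frac1{2a}-1\le a-\frac14 .
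\]
Thus $\gamma$ follows a hyperbola with foci $0$ and $P$. Its asymptotic
direction $\varphi$ satisfies $a\cos\varphi\le a-1/4$, and so
$|\varphi|\ge(2a)^{-1/2}\ge2^{-i/2-1}$.

Let $\varepsilon_k=2^{-k/2}/1000$. The speed is at least
$\pi^{-1}\sin(|J|/2)$. So within a time depending only on $k$, the arc
$J(t)$ lies within $\varepsilon_k$ of $\varphi$, and
$|\gamma|\ge2M(\varepsilon_k)+2$. If $q(k)$ is small, then with
probability at least $\frac12$ there is no further long proposal in that
time. From that time on, apply Proposition~\ref{P:stab} to $Y^x$ with
$H=b=x$ and $\varepsilon=\varepsilon_k$. With probability at least
$\frac12$, the angle $\Theta^x-\Theta$ is within $3\varepsilon_k$ of
$\varphi$.

So $E_i$ contributes at least $c2^iq\cdot2^{-i}$ to the second moment. The
events $E_1,\dots,E_k$ are disjoint, and \eqref{t3} follows.
\end{proof}

\section{Proof of Theorem~\ref{T}}\label{S:proof}

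We may assume $\delta\le\eta_0/8$. Choose positive numbers $q_j$ and
integers $k_j$ with
\[
q_j\le q(k_j),\qquad\sum_jq_j\le\delta,\qquad\sum_jk_jq_j=\infty .
\]
For this, split $\delta/(2k^2)$ into finitely many parts of size at most
$q(k)$, for each $k\ge1$.

We shall choose lengths $x_1<x_2<\cdots$ and times $t_0<t_1<\cdots$. Mark
each proposal with each index $j$, independently, with probability
$q_j/x_j$. Its length is $x_j$ if $j$ is its largest mark, and $1$ if it
has none. Call the resulting law $\mu$, and let $Y$ be the walk from
$K_0=\{0\}$, with $O=0$. Then $\mu(\{1\})\ge1-\delta$, and the mean is at
most $1+\delta$. Let $Y^{(j)}$ be the walk which ignores marks larger than
$j$. Its law $\mu_j=(1-q_j/x_j)\mu_{j-1}+(q_j/x_j)\delta_{x_j}$ is bounded
and admissible. Let $\Theta_j$ be its limiting angle. Write
$\mathcal G_j$ for the $\sigma$-field generated by all proposals and marks
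up to time $t_j$.

Suppose that $x_1,\dots,x_{j-1}$ have been chosen. By
Proposition~\ref{P:bounded}, we can choose $t_{j-1}\ge1$, at least twice
the previous time, such that with probability at least $1-q_j$,
\begin{equation}\label{settled}
|\vartheta^{(j-1)}_t-\Theta_{j-1}|\le q_j\quad\text{and}\quad
|Y^{(j-1)}_t|\ge1/\eta_0\qquad\text{for all }t\ge t_{j-1}.
\end{equation}
Apply Proposition~\ref{P:turn} to $\mu_{j-1}$, $q_j$ and the state of
$Y^{(j-1)}$ at time $t_{j-1}$. By dominated convergence, we can choose
$x_j\ge2^jt_{j-1}$, larger than $x_{j-1}$, for which
\eqref{t1}--\eqref{t3} hold conditionally on this state, up to errors of
mean at most $q_j$. The probability that a mark $j$ occurs by time
$t_{j-1}$ is at most $2^{-j}q_j$. Hence, almost surely, $Y=Y^{(j)}$ up to
time $t_j$ for all large $j$.

\emph{The speed.} By \eqref{t1}, \eqref{settled} and the Borel--Cantelli
lemma, almost surely for all large $j$ the angle $\vartheta$ varies by at
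most $\eta_0/2$ on $[t_{j-1},t_j]$, and $|Y|\ge1/\eta_0$ there. A late
interval $[t,2t]$ is covered by two consecutive intervals of this form. So
Lemma~\ref{L:speed} gives $\liminf|Y_t|/t\ge c$. The $n$th step of the
rancher is made at a time $t\ge n$, whence $\liminf|X_n|/n\ge c$. The upper
bound is the strong law for the step lengths.

\emph{The direction.} Put
$\zeta_j=f(\vartheta^{(j)}_{t_j}-\vartheta^{(j)}_{t_{j-1}})$. By
\eqref{settled}, $\zeta_j$ differs from $f(\Theta_j-\Theta_{j-1})$ by at
most $C(q_j+q_{j+1})$ in mean. Hence \eqref{t2} and \eqref{t3} give
\[
\sum_j\big|\E[\zeta_j\mid\mathcal G_{j-1}]\big|<\infty,\qquad
\sum_j\E[\zeta_j^2\mid\mathcal G_{j-1}]=\infty
\]
almost surely. A martingale with bounded increments whose conditional
variances sum to infinity has upper limit $+\infty$ and lower limit
$-\infty$. The same is therefore true of the partial sums of the
$\zeta_j$. For large $j$ we have
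$\zeta_j=\vartheta_{t_j}-\vartheta_{t_{j-1}}$. Thus
\[
\limsup_{t\to\infty}\vartheta_t=+\infty,\qquad
\liminf_{t\to\infty}\vartheta_t=-\infty .
\]
Finally, $|\Delta_t|/t\to0$ because the mean is finite, while
$|Y_t|\ge ct$ eventually. So $\vartheta_{t+1}-\vartheta_t\to0$, and every
direction is a limit point of $X_n/|X_n|$. \qed

\end{document}
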